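\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathrm S}
\newcommand{\ve}{\varepsilon}

\title{The dimension of the Galois closure\\ of a finite algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic growth of the largest dimension of the Galois closure, in the sense of Bhargava and Satriano, of an $n$-dimensional algebra over a field of characteristic zero. The proof rests on two moment estimates for the product of the hook lengths in the first row of a random partition. We also show that Iarrobino's non-smoothable algebras of large order have a closure of dimension exponentially larger than $n!$.
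\end{abstract}

\section{The size of the Galois closure}

Let $k$ be a field and $A$ a commutative $k$-algebra of dimension $n$. For $a\in A$, we denote by $\chi_a(T)$ the characteristic polynomial of multiplication by $a$, and by $a^{(i)}\in A^{\otimes n}$ the tensor with $a$ in the $i$th place and $1$ elsewhere. Bhargava and Satriano \cite{BS} define the Galois closure, or $\fS_n$-closure, of $A$ as
\[ G(A)=A^{\otimes n}/I(A), \]
where $I(A)$ is generated by the coefficients of the polynomials
\begin{equation}\label{relations}
\chi_a(T)-\prod_{i=1}^n(T-a^{(i)}),\qquad a\in A.
\end{equation}
This construction commutes with base change, and it gives the usual Galois closure of a separable field extension of degree $n$ with group $\fS_n$. The dimension of $G(A)$ is $n!$ if $A$ is \'etale or monogenic, or if $n\leq 3$. In general it is not $n!$, and Bhargava and Satriano raise the problem of finding which dimensions occur. The problem has an upper end and a lower end.

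At the upper end, they prove that the largest dimension is attained by the algebra
\[ R_n=k[x_1,\ldots,x_{n-1}]/(x_1,\ldots,x_{n-1})^2 . \]
Suppose that $k$ has characteristic zero and put $D_n=\dim G(R_n)$. They decompose $G(R_n)$ under $\fS_n$, prove that $D_n>n!$ for $n>3$, and compute the first values $1,2,6,32,220,1857$. Church, Ellenberg and Farb \cite{CEF} study the part of $G(R_n)$ of a fixed degree as $n$ grows. As far as we know, the position of $D_n$ between $n!$ and the trivial bound $n^n$ has not been determined.

In this paper we will prove that
\begin{equation}\label{asymptotic}
\log D_n=(n-\sqrt n)\log n+\Big(\frac{\sqrt2}{3}+o(1)\Big)\,n^{1/4}(\log n)^{3/2}.
\end{equation}
In particular the dimension of the closure can exceed $n!$ by a factor $e^{n-o(n)}$. We will write $D_n/n^n$ as an average for the Plancherel measure and compare this average with the distribution of the longest increasing subsequence of a random permutation. The comparison is elementary and does not use the limit shape of a random partition. The last term of \eqref{asymptotic} then comes from the moderate deviation theorem of L\"owe, Merkl and Rolles \cite{LMR}.

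At the lower end, Bhargava and Satriano ask whether $\dim G(A)\geq n!$ for every $A$. By semicontinuity this holds if $A$ is smoothable, that is, a limit of \'etale algebras. We do not settle this question in general. We will prove a lower bound which depends only on the Hilbert function of $A$. It answers the question affirmatively, in every characteristic and in large order, for the families with which Iarrobino \cite{Ia} showed that non-smoothable algebras exist in any number $d\geq3$ of variables.

\section{The closure of the maximally degenerate algebra}

We begin by putting the computation of $G(R_n)$ in a form suited to asymptotics. The decomposition \eqref{sum} below is a reformulation of the structure theorem for $G(R_n)$ in \cite{BS}. We include a derivation by Schur--Weyl duality. Until the end of Section \ref{largest}, the field $k$ has characteristic zero.

For a partition $\lambda$, we denote by $H(\lambda)$ the product of its hook lengths, by $\eta(\lambda)$ the product of the hook lengths in its first row, and by $\lambda^-=(\lambda_2,\lambda_3,\ldots)$ the partition obtained by deleting that row. Thus
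\[ H(\lambda)=\eta(\lambda)H(\lambda^-). \]
The box in row $i$ and column $j$ has content $c=j-i$. If $\lambda$ has size $n$, the corresponding irreducible representation of $\fS_n$ has dimension $f^\lambda=n!/H(\lambda)$. The Schur module $\Sch_\lambda(k^r)$ has dimension $\prod(r+c)/H(\lambda)$, the product being taken over the boxes of $\lambda$. We refer to \cite{Mac} for these facts.

The Plancherel measure $\PP_n$ gives to a partition $\lambda$ of $n$ the mass $n!/H(\lambda)^2$. We write $\EE_n[X;\mathcal E]$ for the integral of a function $X$ over an event $\mathcal E$. For a partition $\lambda$ of $n$ we put
\[ W(\lambda)=\prod_{\text{boxes of }\lambda}\Big(1+\frac cn\Big), \]
which is positive since $|c|<n$.

\begin{proposition}\label{formula}
We have
\[ D_n=n^n\sum_{l=1}^n\frac{\EE_n[W\eta\,;\lambda_1=l]}{n(n+1)\cdots(n+l-1)}. \]
\end{proposition}

\begin{proof}
Write $V=R_n=k\oplus\fm$, with $\fm^2=0$. If $a=b+u$ with $b\in k$ and $u\in\fm$, then $\chi_a(T)=(T-b)^n$. After translating $T$ by $b$, we see that $I(R_n)$ is generated by the elementary symmetric polynomials $e_j(u^{(1)},\ldots,u^{(n)})$ for $j\geq1$ and $u\in\fm$. Since $u^2=0$, we have $e_j=e_1^j/j!$, so that the elements $u^{(1)}+\cdots+u^{(n)}$ already generate the ideal.

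Multiplication by $u^{(1)}+\cdots+u^{(n)}$ is the action on $V^{\otimes n}$ of the element of $\mathfrak{gl}(V)$ which sends $1$ to $u$ and $\fm$ to $0$. These elements form the nilradical $\fn$ of the parabolic subalgebra stabilizing $\fm$. Therefore $G(R_n)=V^{\otimes n}/\fn V^{\otimes n}$.

By Schur--Weyl duality, $V^{\otimes n}$ is the sum of $f^\lambda$ copies of $\Sch_\lambda(V)$ for each partition $\lambda$ of $n$. By highest weight theory, $\Sch_\lambda(V)/\fn\Sch_\lambda(V)$ is an irreducible representation of the Levi subgroup $\mathrm{GL}_1\times\mathrm{GL}(\fm)$. As $\fn$ lowers the weight for $\mathrm{GL}_1$, it is the part of $\Sch_\lambda(V)$ where this weight takes its largest value $\lambda_1$. By the branching rule this part is $\Sch_{\lambda^-}(\fm)$. Hence
\begin{equation}\label{sum}
D_n=\sum_\lambda f^\lambda\dim\Sch_{\lambda^-}(k^{n-1}).
\end{equation}
A box of content $c$ in $\lambda$, outside the first row, has content $c+1$ in $\lambda^-$. It follows that
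\[ \dim\Sch_{\lambda^-}(k^{n-1})=\frac{n^nW(\lambda)}{n(n+1)\cdots(n+\lambda_1-1)}\cdot\frac{\eta(\lambda)}{H(\lambda)}. \]
Substituting this in \eqref{sum} gives the proposition.
\end{proof}

\section{Moments of the first row hook product}

We need to estimate the integral of $W\eta$ over the event $\lambda_1=l$, including when this event is very rare. For a real number $l$ we put
\[ \pi_m(l)=\PP_m(\lambda_1\leq l). \]
By the Robinson--Schensted correspondence, this is the probability that a uniform permutation of $m$ letters has no increasing subsequence of length greater than $l$. In particular $\pi_m(l)$ is nonincreasing in $m$ and nondecreasing in $l$.

The first moment of $\eta$ is not directly accessible. Its moments of order $2$ and $-2$ are, because they amount to removing or adding a row.

\begin{proposition}\label{hooks}
For $1\leq l\leq n$ we have
\begin{align}
\EE_n[\eta^2\,;\lambda_1=l]&\leq n^l\,\pi_{n-l}(l),\label{plus}\\
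\EE_n[\eta^{-2}\,;\lambda_1=l]&\leq (n+1)^2\,n^{-l}\,\pi_n(l).\label{minus}
\end{align}
\end{proposition}

\begin{proof}
The map $\lambda\mapsto\lambda^-$ is a bijection from the partitions of $n$ with first part $l$ to the partitions of $n-l$ with first part at most $l$. The left hand side of \eqref{plus} is therefore
\[ \sum_{\lambda_1=l}\frac{n!}{H(\lambda^-)^2}=\frac{n!}{(n-l)!}\,\pi_{n-l}(l), \]
which proves the first inequality.

For the second one, let $\lambda_1=l$ and let $\lambda^+=(l,\lambda_1,\lambda_2,\ldots)$ be the partition of $n+l$ obtained by repeating the first row. If $h_1,\ldots,h_l$ are the hook lengths in the first row of $\lambda$, those in the first row of $\lambda^+$ are $h_1+1,\ldots,h_l+1$. The $h_j$ are distinct integers between $1$ and $n$, so that
\[ \frac{H(\lambda^+)}{H(\lambda)\eta(\lambda)}=\prod_{j=1}^l\Big(1+\frac1{h_j}\Big)\leq\prod_{h=1}^n\Big(1+\frac1h\Big)=n+1. \]
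The left hand side of \eqref{minus} is then at most
\[ (n+1)^2\sum_{\lambda_1=l}\frac{n!}{H(\lambda^+)^2}\leq(n+1)^2\frac{n!}{(n+l)!}\,\pi_{n+l}(l). \]
We conclude by $n!/(n+l)!\leq n^{-l}$ and $\pi_{n+l}(l)\leq\pi_n(l)$.
\end{proof}

The factor $W$ turns out to be harmless. To see this we use the Plancherel growth process. This is a Markov chain which adds one box at a time to the empty diagram, and whose law after $m$ steps is $\PP_m$. Let $c_m$ be the content of the $m$th box. Conditionally on the first $m-1$ steps, $c_m$ is distributed according to Kerov's transition measure \cite{Ke}, which has mean $0$ and variance $m-1$.

\begin{proposition}\label{contents}
For every integer $p\geq1$ there is a constant $C_p$ such that, for all $n\geq1$ and all real $z$,
\[ \EE_n[W^p]\leq C_p\qquad\text{and}\qquad\PP_n(W\leq e^{-z})\leq C_pe^{-pz}+\frac{2^n}{\lceil n/2\rceil!}. \]
\end{proposition}

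\begin{proof}
Let $g$ be a bounded nonnegative function on $[-1,1]$ which is smooth near $0$, with $g(0)=1$. There is a constant $b\geq0$ such that $g(y)\leq1+g'(0)y+by^2$ on the whole interval. The conditional expectation of $g(c_m/n)$ is thus at most $1+b(m-1)/n^2$. By successive conditioning,
\begin{equation}\label{martingale}
\EE\prod_{m=1}^ng(c_m/n)\leq\prod_{m=1}^n\Big(1+\frac{b(m-1)}{n^2}\Big)\leq e^{b/2}.
\end{equation}
The choice $g(y)=(1+y)^p$ gives the first assertion.

Now take $g(y)=\max(1+y,1/2)^{-p}$. The product in \eqref{martingale} equals $W^{-p}$ unless some content is less than $-n/2$. In that case $\lambda$ has at least $r=\lceil n/2\rceil$ rows. This has the same probability as the existence of a decreasing subsequence of length $r$ in a uniform permutation, which is at most $\binom nr/r!\leq2^n/r!$. The second assertion follows from Markov's inequality.
\end{proof}

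\section{The largest dimension}\label{largest}

The lower tail of the longest increasing subsequence is described by the following theorem of L\"owe, Merkl and Rolles \cite{LMR}, which builds on the work of Baik, Deift and Johansson \cite{BDJ}. If $x_m$ is a sequence of positive numbers with $x_m/m^{1/6}\to\infty$ and $x_m/m^{1/2}\to0$, then
\begin{equation}\label{moderate}
\log\pi_m(2\sqrt m-x_m)=-(1+o(1))\,\frac{x_m^3}{12\sqrt m}.
\end{equation}
Since this holds for every such sequence, it holds uniformly for $m^{1/5}\leq x_m\leq m^{0.46}$.

The results of the last section suggest that the term of index $l=2\sqrt n-x$ in Proposition \ref{formula} contributes about $n^{n-l/2}\pi_n(l)$ to $D_n$. Shortening the first row by $x$ gains a factor $n^{x/2}$, and its cost is given by \eqref{moderate}. We put
\[ \Lambda=n^{1/4}(\log n)^{3/2} \]
and note that, for every $b>0$,
\begin{equation}\label{optimum}
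\max_{x\geq0}\Big(\frac x2\log n-\frac{b^2x^3}{12\sqrt n}\Big)=\frac{\sqrt2}{3b}\,\Lambda .
\end{equation}

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero. The largest dimension $D_n$ of the Galois closure of an $n$-dimensional $k$-algebra satisfies
\[ D_n=n^{\,n-\sqrt n}\exp\Big(\Big(\frac{\sqrt2}3+o(1)\Big)\Lambda\Big). \]
\end{theorem}

We prove the two inequalities separately.

\begin{proposition}\label{upper}
We have $\log D_n\leq(n-\sqrt n)\log n+(\sqrt2/3+o(1))\Lambda$.
\end{proposition}

\begin{proof}
Fix an integer $p\geq2$ and put $\ve=1/(2p)$. By H\"older's inequality and Proposition \ref{contents},
\[ \EE_n[W^2\,;\lambda_1=l]\leq C_{2p}^{1/p}\,\pi_n(l)^{1-2\ve}\leq C_{2p}^{1/p}\,\pi_{n-l}(l)^{1-2\ve}. \]
Combining this with \eqref{plus} by the Cauchy--Schwarz inequality, we get
\[ \EE_n[W\eta\,;\lambda_1=l]\leq C\,n^{l/2}\,\pi_{n-l}(l)^{1-\ve}, \]
where $C$ depends only on $p$. The denominator in Proposition \ref{formula} is at least $n^l$. Writing $x=2\sqrt n-l$, we obtain
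\begin{equation}\label{terms}
D_n\leq C\,n^{\,n-\sqrt n}\sum_{l=1}^n n^{x/2}\,\pi_{n-l}(l)^{1-\ve}.
\end{equation}

We will bound each term of this sum for large $n$. If $x\leq2n^{1/5}$, the term is at most $\exp(n^{1/5}\log n)=e^{o(\Lambda)}$.

Suppose that $x>2n^{1/5}$ and put $m=n-\lfloor2\sqrt n\rfloor$. Then $n-l\geq m$, and hence $\pi_{n-l}(l)\leq\pi_m(l)$. Since $\sqrt n-2\leq\sqrt m\leq\sqrt n$, we have $l=2\sqrt m-x'$ with $x-4\leq x'\leq x$. If $x\leq n^{0.45}$, it follows from \eqref{moderate} that
\[ \pi_m(l)\leq\exp\Big(-\frac{(1-\ve)x^3}{12\sqrt n}\Big). \]
By \eqref{optimum}, the logarithm of the term is then at most $\sqrt2\Lambda/(3(1-\ve))$.

Finally, if $x>n^{0.45}$, monotonicity in $l$ and \eqref{moderate} give $\pi_m(l)\leq\exp(-n^{0.85}/24)$. As $n^{x/2}\leq n^{\sqrt n}$, the term is at most $1$.

There are $n$ terms in \eqref{terms}, and $\log n=o(\Lambda)$. The proposition follows because $\ve$ can be taken arbitrarily small.
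\end{proof}

\begin{proposition}\label{lower}
We have $\log D_n\geq(n-\sqrt n)\log n+(\sqrt2/3-o(1))\Lambda$.
\end{proposition}

\begin{proof}
Put $x=\sqrt2\,n^{1/4}(\log n)^{1/2}$ and $\rho=\pi_n(2\sqrt n-x)$. By \eqref{moderate},
\begin{equation}\label{rho}
\log\rho=-\Big(\frac{\sqrt2}6+o(1)\Big)\Lambda .
\end{equation}
There is an integer $l\leq2\sqrt n-x$ with $\PP_n(\lambda_1=l)\geq\rho/n$.

Fix $\ve>0$ and apply Proposition \ref{contents} with $z=\ve\Lambda$ and $p\geq1/\ve$. We get $\PP_n(W\leq e^{-\ve\Lambda})=O(e^{-\Lambda})$, which is less than $\rho/(2n)$ for large $n$. The event
\[ \mathcal E=\{\lambda_1=l,\ W>e^{-\ve\Lambda}\} \]
therefore has probability at least $\rho/(2n)$. H\"older's inequality gives
\[ \PP_n(\mathcal E)\leq\EE_n[\eta\,;\mathcal E]^{2/3}\;\EE_n[\eta^{-2}\,;\mathcal E]^{1/3}. \]
By \eqref{minus} and $\pi_n(l)\leq\rho$, it follows that
\[ \EE_n[\eta\,;\mathcal E]\geq\frac{(\rho/2n)^{3/2}}{(n+1)\,n^{-l/2}\rho^{1/2}}=\frac{n^{l/2}\rho}{(2n)^{3/2}(n+1)}. \]
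Since $l\leq2\sqrt n$, we also have $n(n+1)\cdots(n+l-1)\leq n^le^{l^2/2n}\leq e^2n^l$. Keeping only the term of index $l$ in Proposition \ref{formula}, we find
\[ \log D_n\geq\Big(n-\frac l2\Big)\log n+\log\rho-\ve\Lambda-O(\log n). \]
Now $-\frac l2\log n\geq-\sqrt n\log n+\frac{\sqrt2}2\Lambda$. We conclude by \eqref{rho}, as $\frac{\sqrt2}2-\frac{\sqrt2}6=\frac{\sqrt2}3$ and $\ve$ is arbitrary.
\end{proof}

Propositions \ref{upper} and \ref{lower}, together with the theorem of \cite{BS} that the maximum is attained by $R_n$, prove Theorem \ref{main}.

\section{A lower bound for local algebras}

In this section $k$ is an arbitrary field, and $A$ is a local $k$-algebra of dimension $n$ with maximal ideal $\fm$ and residue field $k$. We put
\[ h_j=\dim\fm^j/\fm^{j+1},\qquad h(q)=\sum_{j\geq0}h_jq^j. \]

Let $M=A^{\otimes n}$ and let $\Gamma\subset M$ be the algebra of symmetric tensors. The norm of $A$ is a multiplicative polynomial law of degree $n$. It defines a homomorphism $\Gamma\to k$, and $G(A)$ is the fiber of $M$ over this point. This description goes back to a remark of Gabber in \cite[\S5.2]{Fe} and is developed in \cite{Bi}. We only need its easy half. Let $\Gamma_+$ be the intersection of $\Gamma$ with the maximal ideal of $M$. The coefficients of \eqref{relations} are symmetric tensors, and they vanish in the residue field of $M$. Hence $G(A)$ surjects onto
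\[ \overline M=M/\Gamma_+M . \]

We will bound $\dim\overline M$ by comparing Hilbert series at real points, as in Vinberg's filtered form of the Golod--Shafarevich argument \cite{Vi}, and then using the Cauchy--Schwarz inequality.

\begin{proposition}\label{hilbert}
For every real number $q$ with $0<q<1$,
\[ \dim G(A)\geq\bigg(\frac{h(q)^2}{h(q^2)}\bigg)^{n}\prod_{j\geq1}(1-q^j)^{2h_j}. \]
\end{proposition}

\begin{proof}
For a finite dimensional vector space $E=F^0E\supset F^1E\supset\cdots$ with a finite filtration, we put
\[ H_E(q)=\sum_{j\geq0}\dim(F^jE/F^{j+1}E)\,q^j=(1-q)\sum_{j\geq0}\dim(E/F^{j+1}E)\,q^j . \]
The second expression shows that if $E'\to E$ is a surjection which maps $F^jE'$ into $F^jE$ for every $j$, then $H_E(q)\leq H_{E'}(q)$ for $0<q<1$.

We give $A$ its $\fm$-adic filtration, $M$ the tensor product filtration, $\Gamma$ the induced filtration and $\overline M$ the quotient filtration. Then $H_M(q)=h(q)^n$. Choose a basis of $A$ which contains $1$ and is adapted to the filtration. The sums over the $\fS_n$-orbits of the associated tensors form a basis of $\Gamma$ adapted to its filtration. An orbit is determined by the multiset of its factors other than $1$, so that
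\[ H_\Gamma(q)\leq\prod_{j\geq1}(1-q^j)^{-h_j}. \]

Choose a linear section $\overline M\to M$ which respects the filtrations. Multiplication then gives a filtered map $\Gamma\otimes_k\overline M\to M$, which is surjective because $\Gamma_+$ is nilpotent. Therefore
\[ H_{\overline M}(q)\geq\frac{H_M(q)}{H_\Gamma(q)}\geq h(q)^n\prod_{j\geq1}(1-q^j)^{h_j}. \]
On the other hand, the surjection $M\to\overline M$ gives $H_{\overline M}(q^2)\leq h(q^2)^n$. The polynomial $H_{\overline M}$ has nonnegative coefficients, so the Cauchy--Schwarz inequality yields
\[ H_{\overline M}(q)^2\leq H_{\overline M}(1)\,H_{\overline M}(q^2). \]
Since $H_{\overline M}(1)=\dim\overline M\leq\dim G(A)$, the proposition follows.
\end{proof}

Applied to $R_n$ with $q=n^{-1/3}$, this gives $\dim G(R_n)\geq n^ne^{-O(n^{2/3})}$ in every characteristic.

Now let $\fm_d=(x_1,\ldots,x_d)\subset k[x_1,\ldots,x_d]$. Every subspace $I$ between $\fm_d^{s+1}$ and $\fm_d^s$ is an ideal. Those of about half the dimension modulo $\fm_d^{s+1}$ form a Grassmannian whose dimension grows like $s^{2d-2}$, whereas their colength $n$ grows like $s^d$. For $d\geq3$ and large $s$, this dimension exceeds the dimension $dn$ of the smoothable component of the Hilbert scheme, so that a general such ideal is not smoothable \cite{Ia}. The next theorem applies to all of these ideals.

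\begin{theorem}\label{iarrobino}
For every $d\geq3$ there exist $\delta>0$ and $s_0$ with the following property. Let $I$ be an ideal with $\fm_d^t\subset I\subset\fm_d^s$, where $s\geq s_0$ and $t\leq(1+\delta)s$, and let $n$ be the dimension of $A=k[x_1,\ldots,x_d]/I$. Then
\[ \dim G(A)\geq(5/4)^n\,n!. \]
\end{theorem}

\begin{proof}
It is enough to prove the inequality for all but finitely many terms of any sequence of such algebras with $s\to\infty$ and $t/s\to1$. We have $h_j\leq\binom{j+d-1}{d-1}$ for all $j$, with equality for $j<s$, and $h_j=0$ for $j\geq t$. Hence $n\sim s^d/d!$, and the probability measure giving mass $h_j/n$ to the point $j/s$ converges to the measure with density $d\,\tau^{d-1}$ on $[0,1]$. We put
\[ J_d(\theta)=\int_0^1d\,\tau^{d-1}e^{-\theta\tau}\,\mathrm d\tau \]
and apply Proposition \ref{hilbert} with $q=e^{-3/s}$. Then $h(q)/n\to J_d(3)$ and $h(q^2)/n\to J_d(6)$. Moreover
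\[ \frac1n\sum_{j\geq1}h_j\log(1-q^j)\longrightarrow\int_0^1d\,\tau^{d-1}\log(1-e^{-3\tau})\,\mathrm d\tau=-\sum_{r\geq1}\frac{J_d(3r)}r, \]
the logarithmic singularity at $0$ being controlled by the bound $h_j=O(j^{d-1})$. It follows that
\begin{equation}\label{rate}
\liminf\frac1n\log\frac{\dim G(A)}{n^n}\geq\log\frac{J_d(3)^2}{J_d(6)}-2\sum_{r\geq1}\frac{J_d(3r)}r .
\end{equation}

To bound the first term on the right, we write $J_d(\theta)=e^{-\theta}S_d(\theta)$, where
\[ S_d(\theta)=\sum_{j\geq0}\frac{\theta^j}{(d+1)(d+2)\cdots(d+j)}. \]
We claim that $J_d(3)^2/J_d(6)=S_d(3)^2/S_d(6)$ is at least $0.63$. For $d\geq9$ we have $S_d(3)^2\geq1+\frac6{d+1}$ and $S_d(6)\leq(1-\frac6{d+1})^{-1}$, so the ratio is at least $1-\frac{36}{(d+1)^2}\geq0.64$. For the remaining values of $d$, the recursion $S_0=e^\theta$, $S_{d+1}=(d+1)(S_d-1)/\theta$ gives the following bounds, from which the claim follows.
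\[
\begin{array}{c|cccccc}
d&3&4&5&6&7&8\\ \hline
S_d(3)\geq&2.574&2.099&1.832&1.664&1.551&1.469\\
S_d(6)\leq&10.512&6.342&4.452&3.452&2.860&2.480
\end{array}
\]

For the second term, we note that $J_d(\theta)=\int_0^1\exp(-\theta u^{1/d})\,\mathrm du$ decreases with $d$ when $\theta>0$. Since $J_3(3)<0.129$ and $J_3(\theta)\leq6/\theta^3$, we have
\[ \sum_{r\geq1}\frac{J_d(3r)}r\leq0.129+\frac29\sum_{r\geq2}\frac1{r^4}<0.15 . \]

The right hand side of \eqref{rate} is thus at least $\log0.63-0.3>-0.763$, whereas $\log(5/4)-1<-0.776$. As $n!=n^ne^{-n+o(n)}$, this proves the theorem.
\end{proof}

\end{document}
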